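\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Local trace formulae for commuting Hamiltonians
without transversality}
\author{Claude}
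\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$ Poisson commuting Hamiltonians with holomorphic flows and no common
zero on a quantized compact K\"ahler manifold. Paoletti proved a local trace
formula for the associated Toeplitz operators along any ray of $\R^r$ to which
the moment map is transverse. We remove the transversality assumption. The
resulting scaling expansion is uniform in the ray and in the base point, across
all orbit types. It allows rescaled displacements of size $\lambda^\delta$ in the
optimal range $\delta<1/2$, and it describes the diagonal kernel to all orders at
every point. Along every ray, the trace against any smooth weight has a complete
expansion in integer powers, without logarithms, and we compute its leading
coefficients. In particular, Toeplitz traces on arbitrary singular reductions by
a torus have complete expansions.
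\end{abstract}

\section{Introduction}

The directional trace formula of Paoletti \cite{P} describes how the joint
eigenfunctions of commuting Toeplitz operators concentrate when their eigenvalues
go to infinity along a ray. It requires the ray to be transverse to the moment
map, which excludes the walls and the boundary of the moment cone. Our purpose is
to treat all rays. We begin with the setting.

\subsection{Quantization and distributional traces}

\subsubsection{The Hardy space and the joint spectrum}

Let $(M,J,\omega)$ be a compact connected K\"ahler manifold of complex dimension
$d$, with metric $\omega(\cdot,J\cdot)$, and let $\mathcal A$ be a Hermitian
holomorphic line bundle of curvature $-2i\omega$. Denote by $\pi:X\to M$ the unit
circle bundle of $\mathcal A^\vee$ and by $\alpha$ its connection form, so that
$\dd\alpha=2\pi^*\omega$. We write $m_x=\pi(x)$. On $X$ we use the metric obtained
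by adding $\alpha^2$ to the pulled back metric, and the volume form
$\dd V_X=(\alpha/2\pi)\wedge\pi^*\omega^d/d!$. The Hardy space is
$H(X)=\bigoplus_{k\ge0}H(X)_k$, where $H(X)_k\cong H^0(M,\mathcal A^k)$.

Let $f_1,\dots,f_r\in\cC^\infty(M,\R)$ be Poisson commuting and
\emph{compatible}, meaning that their Hamiltonian flows are holomorphic. They
generate actions $\phi^M$ and $\phi^X$ of $\R^r$, with moment map
$\Phi=(f_1,\dots,f_r)$. We identify $\R^r$ with its Lie algebra and its dual. For
$\xi\in\R^r$ and $\Phi^\xi=\langle\Phi,\xi\rangle$, the generating vector fields
satisfy
\begin{equation}\label{eq:fields}
\dd\Phi^\xi=2\,\omega(\xi_M,\cdot),\qquad
\xi_X=\xi_M^\sharp-\Phi^\xi\,\partial_\theta ,
\end{equation}
where $\sharp$ is the horizontal lift. Put $x_\bs=\phi^X_{-\bs}(x)$. The unitary
representation $\mathfrak U(\bs)=(\phi^X_{-\bs})^*$ on $H(X)$ is generated by
commuting first order Toeplitz operators $\mathfrak T_1,\dots,\mathfrak T_r$.
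Choose an orthonormal basis of joint eigenfunctions $e_j\in H(X)_{k_j}$, so that
$\mathfrak U(\bs)e_j=e^{i\langle\Lambda_j,\bs\rangle}e_j$.

Suppose that $\mathbf 0\notin\Phi(M)$. For $\chi\in\cC_0^\infty(\R^r)$ and
$\Lambda\in\R^r$, the operator
$\int\chi(\bs)e^{-i\langle\Lambda,\bs\rangle}\mathfrak U(\bs)\,\dd\bs$ is
smoothing. We study its kernel on the diagonal, and its trace against a weight
$a\in\cC^\infty(M)$:
\begin{equation}\label{eq:S}
\cS_\chi(\Lambda,y)=\sum_j\widehat\chi(\Lambda-\Lambda_j)\,|e_j(y)|^2,\qquad
\mathcal T_{\chi,a}(\Lambda)=\int_Xa(m_y)\,\cS_\chi(\Lambda,y)\,\dd V_X(y).
\end{equation}
Thus $\mathcal T_{\chi,1}$ is the Fourier transform of
$\chi\cdot\mathrm{tr}(\mathfrak U)$. Our $\chi$ is the translated function
$\chi_{\bs_0}$ of \cite{P}.

\subsubsection{Transversality and singular directions}

For a unit vector $\beta\in\R^r$ let $M_\beta=\Phi^{-1}(\R_+\beta)$ and
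$X_\beta=\pi^{-1}(M_\beta)$. Let $X(\bs)$ be the fixed locus of $\phi^X_\bs$, and
$X_\beta(\bs)=X_\beta\cap X(\bs)$. In \cite{P} it is assumed that $\Phi$ is
transverse to $\R_+\beta$ and that $\chi$ is supported close to a period $\bs_0$.
It is shown there that $\cS_\chi(\lambda\beta,\cdot)$ concentrates on
$X_\beta(\bs_0)$, and that it has a Gaussian scaling expansion within distance
$\lambda^{\delta-1/2}$ of this locus, for $\delta<1/6$. Integration then gives an
expansion of $\mathcal T_{\chi,1}(\lambda\beta)$. Related results at regular
values, for compact groups, are in \cite{C2}, \cite{MZ} and \cite{P2}.

At singular values, the closest pointwise result is Galasso's
\cite[Theorem 1.1]{G}. For a compact connected group, he expands the equivariant
Szeg\H o kernel near a given point of a singular zero level, for a given isotype
and for bounded rescaled displacements. The leading term is an integral over the
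stabilizer, as it will be here. His theorem includes non-Abelian groups and
off-diagonal values, which we do not consider. See also \cite{ZZ} for critical
levels of one Hamiltonian, and \cite{SoZ} for the toric case. An expansion for
bounded displacements leaves out the transition region between the singular and
the regular strata, so it cannot be integrated to give the trace.

On the global side, if the action is that of a torus and $a=1$, the trace reduces
to multiplicities, which are quasi-polynomial along rays by Meinrenken and Sjamaar
\cite{MS}. The cohomological methods used at singular values in \cite{MS},
\cite{Pa} and \cite{DIR} do not apply to a general weight $a$. For circle actions,
K\"uster and Ramacher \cite{KR} expanded Witten integrals with arbitrary
amplitudes at a singular value. We shall need an expansion of this kind in any
rank.

\subsubsection{Stabilizers}

Let $x\in X$ and $m=m_x$. Denote by $G_x\subseteq\R^r$ the stabilizer of $x$, by
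$\fh_x$ its Lie algebra, and by $\dd g$ the Euclidean measure on $G_x$ (counting
measure if $\fh_x=0$). Each $g\in G_x$ acts on $T_mM$ by the unitary map
$A_g=\dd_m\phi^M_{-g}$. By (\ref{eq:fields}), $\fh_x$ is orthogonal to
$\Xi_x=\Phi(m)/\|\Phi(m)\|$. Define $\fq_x$ by the orthogonal decomposition
$$
\R^r=\fh_x\oplus\fq_x\oplus\R\,\Xi_x .
$$
The map $\eta\mapsto\eta_M(m)$ is injective on $\fq_x$. Let $\cD(x)$ be the square
root of its Gram determinant, with $\cD(x)=1$ if $\fq_x=0$. All these objects
depend only on $m$. Transversality to $\R_+\beta$ means that $\fh_x=0$ on
$X_\beta$.

\begin{defn}\label{defn:rho}
Given $\chi$, let $\rho(x)$ be the largest $\rho\in[0,1]$ such that
$$
\|\eta_M(m)\|\ge\rho\,\|\eta\|\quad(\eta\in\fq_x),\qquad
\dist(x_\bs,x)\ge\rho\,\dist(\bs,G_x)\quad(\bs\in\supp\chi).
$$
\end{defn}

We shall see in Lemma \ref{lem:rho} that $\rho(x)$ is positive, and is small only
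near points with a strictly larger stabilizer.

\subsubsection{Heisenberg local coordinates}

We use a particular choice of the Heisenberg coordinates of \cite{SZ}. Apply
Moser's proof of Darboux's theorem, with the radial homotopy operator, to the
forms $\exp_m^*\omega$ and $\omega_m$ on $T_mM$. This gives symplectic charts
$v\mapsto m+v$ on balls of a fixed radius. They are tangent to the identity at
$0$, smooth in $m$, and natural under holomorphic isometries. Let $x+v$ be the
endpoint of the horizontal lift from $x$ of the path $m+\sigma v$,
$0\le\sigma\le1$, and put $x+(\theta,v)=e^{i\theta}(x+v)$. Then
\begin{equation}\label{eq:chart}
\alpha=\dd\theta+\omega_m(v,\dd v),\qquad (x+v)_g=x+A_gv\quad(g\in G_x).
\end{equation}
The first identity holds because $2\omega_m$ has only one primitive that
annihilates the radial vector field. We abbreviate $\omega_m$ to $\omega$ and put
$$
\psi_2(\bv,\bw)=-i\,\omega(\bv,\bw)-\tfrac12\|\bv-\bw\|^2 .
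$$

\subsection{The statements}

\noindent\textbf{General Hypothesis.} The functions $f_1,\dots,f_r$ are compatible
and Poisson commute, $\mathbf 0\notin\Phi(M)$, and $\chi\in\cC^\infty_0(\R^r)$.

\medskip

This is assumed throughout. First, the scale of concentration is unaffected by the
singularities of $X_\beta$. The distance to the empty set is understood to be
$+\infty$.

\begin{thm}\label{thm:decay}
Let $\beta$ be any unit vector and let $\delta\in(0,1/2)$. Then
$\cS_\chi(\lambda\beta,y)=O(\lambda^{-\infty})$ as $\lambda\to+\infty$, uniformly
for
$$
\dist\Big(y,\bigcup_{\bs\in\supp\chi}X_\beta(\bs)\Big)\ge\lambda^{\delta-1/2}.
$$
\end{thm}

For the scaling expansion, take any $x\in X$, any $\bv\in T_{m_x}M$ and any
$\Lambda\ne\mathbf 0$ with $\langle\Lambda,\Xi_x\rangle\ge\|\Lambda\|/2$. Set
\begin{equation}\label{eq:data}
\lambda=\langle\Lambda,\Xi_x\rangle,\qquad y=x+\frac{\bv}{\sqrt\lambda},\qquad
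\varphi=\langle\Phi(m_y),\Xi_x\rangle,\qquad
\varepsilon=\frac{1+\|\bv\|}{\rho(x)\sqrt\lambda}.
\end{equation}
Let $\bn$ be the unique vector in $\{J\eta_M(m_x):\eta\in\fq_x\}$ such that
\begin{equation}\label{eq:n}
2\,\omega\big(\eta_M(m_x),\bn\big)
=\sqrt\lambda\,\big\langle\Phi(m_y)-\varphi\Lambda/\lambda,\ \eta\big\rangle
\qquad(\eta\in\fq_x).
\end{equation}

\begin{thm}\label{thm:local}
Fix $\kappa>0$ and $N\ge1$, and write $q=\dim\fq_x$. As $\lambda\to+\infty$,
uniformly in all $(x,\bv,\Lambda)$ as above with $\varepsilon\le\lambda^{-\kappa}$,
\begin{multline}\label{eq:main}
\cS_\chi(\Lambda,y)=\frac{2^{1+q/2}\,\pi}{\varphi\,\cD(x)}
\left(\frac{\lambda}{\pi\varphi}\right)^{d-q/2}\\
\cdot\left[\sum_{\ell<N}\lambda^{-\ell/2}\int_{G_x}e^{-i\langle\Lambda,g\rangle}\,
e^{[\psi_2(A_g\bv,\bv)-2\|\bn\|^2]/\varphi}\,\mathcal R_\ell\,\dd g
+O\big(\varepsilon^N\big)\right].
\end{multline}
Here $\mathcal R_\ell=\mathcal R_\ell(x,g,\varphi;\bv,\bn)$ is a polynomial in
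$(\bv,\bn)$ of degree at most $3\ell$ and parity $(-1)^\ell$, which vanishes for
$g\notin\supp\chi$. Moreover $\mathcal R_0=\chi(g)$, and
\begin{equation}\label{eq:Rbound}
\lambda^{-\ell/2}|\mathcal R_\ell|\le C_\ell\,\varepsilon^\ell
\big(1+\|A_g\bv-\bv\|+\|\bn\|\big)^{6\ell}.
\end{equation}
\end{thm}

At a given $x$, the condition on $\varepsilon$ allows $\|\bv\|\le\lambda^\delta$
for every $\delta<1/2$. The uniformity in $x$ has a further consequence: no point
of $X$ is left out.

\begin{cor}\label{cor:cover}
There is $\kappa>0$ with the following property. For every sufficiently large
$\Lambda$ and every $y\in X$, either Theorem \ref{thm:local} applies to
$(\Lambda,y)$ with this $\kappa$ and a suitable base point $x$, or
$\cS_\chi(\Lambda,y)=O(\|\Lambda\|^{-\infty})$, with uniform constants.
\end{cor}

\begin{rem}
In the situation of \cite[Theorem 1.2]{P} we have $\Lambda=\lambda\beta$,
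$x\in X_\beta(\bs_0)$ and $q=r-1$. Only $g=\bs_0$ contributes, and $\rho(x)$ is
bounded below. Expanding $\varphi$ and $\bn$ in powers of $\bv/\sqrt\lambda$ turns
(\ref{eq:main}) into that theorem, in our coordinates. This step changes the
exponent by $O(\|\bv\|^3/\sqrt\lambda)$, which accounts for the restriction
$\delta<1/6$ there.
\end{rem}

We turn to the trace. Fix $\bs_0\in\R^r$ and a unit vector $\beta$. Let $F$ be a
connected component of $\pi(X(\bs_0))$ such that $F_\beta=F\cap M_\beta$ is not
empty. Then $\R_{\ge0}\Phi(F)$ is a convex polyhedral cone. Let $\Gamma$ be its
smallest face containing $\beta$, possibly the whole cone. Choose $\xi_0\in\R^r$
such that $\langle\cdot,\xi_0\rangle$ is non-negative on the cone and vanishes
there exactly on $\Gamma$. Put
$$
\fh=\Gamma^\perp,\qquad Z=F\cap\Phi^{-1}(\Gamma),\qquad
F_\beta^\circ=\{m_x\in F_\beta:\fh_x=\fh\}.
$$
We show in \S\ref{sct:witten} that $Z$ is a connected complex submanifold fixed by
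$\bs_0+\fh$, and that $F_\beta^\circ$ is a manifold, open and dense in $F_\beta$.
Let $\mathfrak c(\tau)$ be the complex determinant of $\mathrm{id}-A_{\bs_0+\tau}$
on the normal space of $Z$ in $M$, extended holomorphically to
$\tau\in\fh\otimes\C$. Define
\begin{equation}\label{eq:poincare}
n_F=\dim_\C Z+1-\dim\Gamma,\qquad
\mathcal P_F(\chi)=\lim_{\sigma\downarrow0}\int_\fh
\frac{\chi(\bs_0+\tau)}{\mathfrak c(\tau+i\sigma\xi_0)}\,\dd\tau .
\end{equation}

\begin{thm}\label{thm:trace}
Every $\bs_0\in\R^r$ has a neighborhood $U$ such that, for all
$\chi\in\cC_0^\infty(U)$, all $a\in\cC^\infty(M)$ and every unit vector $\beta$,
$$
\mathcal T_{\chi,a}(\lambda\beta)\sim2\pi\,e^{-i\lambda\langle\beta,\bs_0\rangle}
\sum_F\left(\frac\lambda\pi\right)^{n_F}
\sum_{\ell\ge0}\lambda^{-\ell}\,\mathcal U_{F,\ell}.
$$
The sum runs over the components $F$ of $\pi(X(\bs_0))$ that meet $M_\beta$, and
$$
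\mathcal U_{F,0}=\mathcal P_F(\chi)\int_{F_\beta^\circ}
\frac{a}{\|\Phi\|^{n_F+1}\,\cD}\,\dd V .
$$
Here $\dd V$ is the Riemannian density, and the integral converges absolutely.
\end{thm}

A partition of unity extends the theorem to every $\chi\in\cC_0^\infty(\R^r)$.
Under transversality, $\fh=0$, $Z=F$ and
$\mathcal P_F(\chi)=\chi(\bs_0)/\mathfrak c(0)$, and the case $a=1$ is the global
trace formula of \cite{P}. In general the periods are not isolated, and the leading
coefficient involves $\chi$ along $\bs_0+\fh$.

\begin{cor}\label{cor:torus}
Suppose that $\phi^X$ descends to $\R^r/2\pi\mathbb Z^r$, and let $\Pi_\Lambda$ be
the projector onto the joint eigenspace of $\Lambda\in\mathbb Z^r$. For every
non-zero $\varpi\in\mathbb Z^r$ and every $a\in\cC^\infty(M)$,
$$
\mathrm{tr}\big(\Pi_{k\varpi}\,a\,\Pi_{k\varpi}\big)\sim
\sum_{\ell\ge0}c_\ell(k)\,k^{d-\ell}\qquad(k\to+\infty),
$$
where the $c_\ell$ are periodic, with a common period.
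\end{cor}

With $f_1=1$ and $\varpi=(1,0,\dots,0)$, this applies to the invariant sections of
$\mathcal A^k$ under any linearized torus action, however singular the reduction.

\begin{rem}\label{rem:sharp}
The remaining restrictions are needed. Let $M=\mathbb P^1$, $X=S^3$, $f_1=1$ and
$f_2=\mu=|z_1|^2$. The joint eigenvalues are the integer pairs $(k,j)$ with
$0\le j\le k$.

(i) Choose $\chi$ as in \S\ref{sct:torus}. Then
$\cS_\chi((k,j),y)=\frac{k+1}{\pi}\binom kj\mu^j(1-\mu)^{k-j}$. If $x$ lies over
$\mu=0$, then $\|\bv\|^2=k\mu$, and the leading term of (\ref{eq:main}) is
$\frac k\pi e^{-k\mu}(k\mu)^j/j!$. For a fixed small rational $\mu>0$ and $j=k\mu$,
Stirling's formula shows that the ratio tends to $(1-\mu)^{-1/2}\neq1$. So the
expansion fails at $\delta=1/2$.

(ii) The commuting Toeplitz operators $\mathfrak T_1$ and
$\mathfrak T_2^2\mathfrak T_1^{-1}$ (taken to be $0$ for $k=0$) quantize $1$ and
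the non-compatible function $\mu^2$. If $\widehat\chi\ge0$ and
$\widehat\chi(\mathbf 0)>0$, their trace in the direction $(1,0)$ is
$\sum\widehat\chi(\lambda-k,-j^2/k)\asymp\lambda^{1/2}$ for integer $\lambda$. So
Theorem \ref{thm:trace} fails without compatibility.

(iii) The single Hamiltonian $\mu$ has a zero, and all its eigenvalues have
infinite multiplicity. In this case there is no trace.
\end{rem}

\section{Preliminaries}

We write $c$ and $C$ for positive constants, and call a quantity \emph{negligible}
if it is uniformly $O(\lambda^{-\infty})$.

\subsection{The moment map}

\subsubsection{The closure of the action}

The closure of $\{\phi^X_\bs\}$ in the isometry group of $X$ is a compact torus
$T$. It preserves $\alpha$ and the CR structure, and it acts on $M$ in a
holomorphic and Hamiltonian way. The map $\Phi$ is a linear image of its moment
map. We may therefore use the following standard facts, in which $F\subseteq M$ is
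any compact connected invariant complex submanifold.

\begin{itemize}
\item[(T1)] There are finitely many groups $G_x$, and $G_x\subseteq G_{x_0}$ for
$x$ near $x_0$. This follows from the slice theorem for $T$.
\item[(T2)] $\Phi(F)$ is a convex polytope. Every local minimum of $\Phi^\xi|_F$
is global. The minimum set is a connected complex submanifold, along which the
normal Hessian is positive definite \cite{A}.
\item[(T3)] Near any $(t_0,m_0)\in\R_+\times F$ there are centered coordinates
$(p,z)\in\R^b\times\C^n$ and a linear map $L$ such that
$$
t\,\Phi(m)=t_0\Phi(m_0)+Lu,\qquad
u=(p,|z_1|^2,\dots,|z_n|^2)\in\cC:=\R^b\times[0,\infty)^n.
$$
\end{itemize}
For (T3), the Marle--Guillemin--Sternberg normal form \cite{GS2} gives coordinates
$(p_0,z_0)$ on $F$ in which $\Phi-\Phi(m_0)$ is linear in $p_0$ and the
$|z_{0j}|^2$. Take $p=(t-t_0,tp_0)$ and $z=\sqrt t\,z_0$.

\subsubsection{Polyhedral cones}

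\begin{lem}\label{lem:cones}
The cone $\cC$ is a finite union of simplicial cones with disjoint interiors, each
of the form $\cC'\oplus\cC''$, where $L=0$ on $\cC'$ and $\|Lu''\|\ge c\|u''\|$ on
$\cC''$.
\end{lem}

\begin{proof}
Cut $\cC$ by the coordinate hyperplanes and by the kernels of the non-zero
components of $L$, and triangulate the pieces. On each resulting cone, with
generators $u_i$, every component of $L$ has constant sign. Hence
$\|L\sum c_iu_i\|_1=\sum c_i\|Lu_i\|_1$ for $c_i\ge0$. Let $\cC'$ be generated by
the $u_i$ in $\ker L$, and $\cC''$ by the others.
\end{proof}

This is a form of Hoffman's error bound \cite{H}. It gives the following
substitute for transversality.

\begin{lem}\label{lem:holder}
If $F_\beta=F\cap M_\beta$ is not empty, then
$\dist(m,F_\beta)^2\le C\dist(\Phi(m),\R_+\beta)$ for all $m\in F$.
\end{lem}

\begin{proof}
By compactness we may work near a point $m_0\in F_\beta$. Use (T3) with
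$t_0\Phi(m_0)=\beta$, and take $t=1/\langle\Phi(m),\beta\rangle$. Then
$\|Lu\|=t\dist(\Phi(m),\R_+\beta)$. Lemma \ref{lem:cones} gives
$u'\in\cC\cap\ker L$ with $\|u-u'\|\le C\|Lu\|$. Keeping the arguments of the $z_j$
fixed, we obtain a point over $u'$ within distance $C\|Lu\|^{1/2}$ of $(t,m)$. Its
projection to $F$ lies in $F_\beta$.
\end{proof}

\subsubsection{Fixed loci}

The locus $X(\bs_0)$ is the inverse image of finitely many disjoint submanifolds
$F$ as above. Since $\xi_M$ is tangent to $F$, (\ref{eq:fields}) shows that
$\dd\Phi$ vanishes on the normal bundle of $F$. For $\bs$ near $\bs_0$ and all $y$,
\begin{equation}\label{eq:fixed}
\dist(y_\bs,y)\ge c\min\big\{1,\dist(y,X(\bs_0))\big\}.
\end{equation}
Outside a tubular neighborhood of $X(\bs_0)$ this holds by continuity. Inside, the
normal exponential map identifies $\phi^X_{-\bs}$ with a vector bundle map. In
local frames its matrix is close to that of $\phi^X_{-\bs_0}$, which does not have
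the eigenvalue $1$.

\subsubsection{The joint eigenvalues}

Let $k=k_j$. The eigenvalue equation reads
$i\xi_M^\sharp e_j=\langle\Lambda_j-k\Phi,\xi\rangle e_j$. Since $e_j$ is a CR
function, $(J\xi_M)^\sharp e_j=i\xi_M^\sharp e_j$. This gives the identity of
Guillemin and Sternberg \cite{GS1},
\begin{equation}\label{eq:GS}
(J\xi_M)\,|e_j|^2=2\,\langle\Lambda_j-k\Phi,\xi\rangle\,|e_j|^2 .
\end{equation}
At a maximum of $|e_j|$ it shows that $\Lambda_j\in k\,\Phi(M)$. Hence
$\|\Lambda_j\|\asymp k_j$. Also $\sum_{k_j=k}|e_j|^2\le C(1+k)^d$, by
(\ref{eq:szego}) below. Consequently, for any $\delta>0$, the terms of
(\ref{eq:S}) with $\|\Lambda-\Lambda_j\|\ge\|\Lambda\|^\delta$ add up to
$O(\|\Lambda\|^{-\infty})$.

\subsection{The smoothing operator}

\subsubsection{The Szeg\H o kernel}

We use the theorem of Boutet de Monvel and Sj\"ostrand \cite{BS} in its
semiclassical form \cite{C1}, \cite{SZ}. There is $E\in\cC^\infty(X\times X)$ with
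$$
E(e^{i\theta}x,e^{i\theta'}y)=e^{i(\theta-\theta')}E(x,y),\qquad E(x,x)=1,\qquad
|E(x,y)|<1\ \text{ if }m_x\ne m_y,
$$
which is CR in $x$ and anti-CR in $y$ to infinite order along the diagonal. There
are $s_j\in\cC^\infty(M\times M)$, with $s_0(m,m)=1$, such that the projector onto
$H(X)_k$ has kernel
\begin{equation}\label{eq:szego}
\Pi_k(x,y)=\pi^{-d}E(x,y)^k\sum_{j<N}k^{d-j}s_j(m_x,m_y)+O(k^{d-N}),
\end{equation}
uniformly, for every $N$. The jet of $E$ along the diagonal is unique, and a flat
change of $E$ changes $E^k$ by $O(k^{-\infty})$. By averaging, we take $E$ to be
$T$-invariant.

Near the diagonal write $E=e^{i\psi}$, with $\psi(x,x)=0$. On the diagonal
$\dd\psi=(\alpha,-\alpha)$. So (\ref{eq:chart}) and Taylor's formula give
\begin{equation}\label{eq:psi}
\psi\big(x+(\theta,v'),x+v\big)=\theta-\omega(v',v)+\tfrac i2\,Q_{v',v}(v'-v),
\end{equation}
where $Q$ is a complex quadratic form depending smoothly on $(m_x,v',v)$. The CR
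equations in the first variable give $Q_{0,0}(v,e)=\omega(v,Je)$ for $e$ of type
$(0,1)$. Those in the second variable give the same for type $(1,0)$. Thus
$Q_{0,0}=\|\cdot\|^2$. In particular, near the diagonal,
\begin{equation}\label{eq:psilower}
\Im\psi\ge0,\qquad|\psi(x,y)|\ge c\dist(x,y)^2 .
\end{equation}

\subsubsection{An integral representation}

Fix $\gamma\in\cC_0^\infty(\R_+)$ equal to $1$ on
$[1/(2\max\|\Phi\|),\,4/\min\|\Phi\|]$, and put
$$
K_j(\zeta)=\pi^{-d}\int_0^\infty\gamma(t)\,t^{d-j}e^{it\zeta}\,\dd t .
$$
Each $K_j$ decreases rapidly, with all its derivatives, on $\Im\zeta\ge0$.

\begin{lem}\label{lem:rep}
Multiply the $s_j$ by a cut-off function of the distance in $X$, with small
support and equal to $1$ near the diagonal. Then, uniformly for $y\in X$ and
$\lambda\le\|\Lambda\|\le2\lambda$,
\begin{equation}\label{eq:rep}
\cS_\chi(\Lambda,y)=\sum_{j<N}\lambda^{d+1-j}\!\int e^{-i\langle\Lambda,\bs\rangle}
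\chi(\bs)\,s_j(y_\bs,y)\,K_j\big(\lambda\psi(y_\bs,y)\big)\dd\bs
+O(\lambda^{d+1-N}).
\end{equation}
\end{lem}

\begin{proof}
If $\gamma(k_j/\lambda)\ne1$, then $\|\Lambda_j\|\le\lambda/2$ or
$\|\Lambda_j\|\ge4\lambda$. So, up to a negligible term, $\cS_\chi(\Lambda,y)$
equals
$\sum_k\gamma(k/\lambda)\int\chi(\bs)e^{-i\langle\Lambda,\bs\rangle}
\Pi_k(y_\bs,y)\,\dd\bs$. Insert (\ref{eq:szego}). Away from the diagonal of
$X\times X$ we have $|E|\le1$ and $|1-E|\ge c$, so repeated summation by parts
shows that $\sum_k\gamma(k/\lambda)k^{d-j}E^k$ is negligible. Near the diagonal,
Poisson summation gives
$$
\pi^{-d}\sum_k\gamma(k/\lambda)\,k^{d-j}e^{ik\psi}
=\lambda^{d+1-j}\sum_{n\in\mathbb Z}K_j\big(\lambda(\psi+2\pi n)\big),
$$
and the sum over $n\ne0$ is negligible.
\end{proof}

\subsubsection{The phase along an orbit}

The next formula is exact. Its remainder is quadratic in the displacement of $y$,
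and this is what allows $\delta<1/2$.

\begin{lem}\label{lem:phase}
Let $x\in X$, $m=m_x$ and $g\in G_x$. For small $v\in T_mM$ and small
$\xi\in\R^r$, put $y=x+v$, $v'=A_gv$ and $b=v'-v$. Then
$$
\psi(y_{g+\xi},y)=\Phi^\xi(m_y)-\omega(b,v)
+H_{\xi,v',v}\big(b,\ \xi_M(m),\ \xi\otimes v'\big).
$$
Here $H$ is a complex quadratic form on $T_mM\oplus T_mM\oplus(\R^r\otimes T_mM)$,
depending smoothly on $(m,\xi,v',v)$, and
$H_{0,0,0}(b,e,0)=\omega(b,e)+\frac i2\|b-e\|^2$.
\end{lem}

\begin{proof}
Write $y_{g+\sigma\xi}=x+(\Theta(\sigma),v'+\Delta(\sigma))$ for $0\le\sigma\le1$.
The velocity of this path is $-\xi_X$, and $\Phi$ is invariant. So
(\ref{eq:chart}) gives $\dot\Theta+\omega(v'+\Delta,\dot\Delta)=\Phi^\xi(m_y)$.
Integrating and using (\ref{eq:psi}), we find
$$
\psi(y_{g+\xi},y)=\Phi^\xi(m_y)-\omega(b,v)-\omega\big(b,\Delta(1)\big)
-\int_0^1\omega(\Delta,\dot\Delta)\,\dd\sigma
+\tfrac i2\,Q_{v'+\Delta(1),v}\big(b+\Delta(1)\big).
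$$
In the chart, $\xi_M(m+v')=\xi_M(m)+B_{v'}(\xi\otimes v')$, where $B_{v'}$ is
linear and smooth in $v'$. Hence
$\dot\Delta(\sigma)=-\mathsf M_\sigma[\xi_M(m)+B_{v'}(\xi\otimes v')]$, where
$\mathsf M_\sigma$ is the Jacobian matrix of $\phi^M_{-\sigma\xi}$ at $v'$. The
last three terms above are therefore a quadratic form of the stated kind. Its
value at the origin of the parameters follows from $\mathsf M_\sigma=\mathrm{id}$
for $\xi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}

\subsection{Concentration of the joint eigenfunctions}

For $m\in M$ and $B\subseteq\R^r$ set
$$
\mathfrak d(m,B)=\min_{m'\in M}\big[\dist(m,m')^2+\dist(\Phi(m'),B)\big].
$$

\begin{prop}\label{prop:eigen}
If $k=k_j\ge1$, then
$|e_j(y)|^2\le Ck^d\exp\big(-ck\,\mathfrak d(m_y,\{\Lambda_j/k\})\big)$.
\end{prop}

\begin{proof}
Assume $e_j(y)\ne0$. The holomorphic vector fields $J\xi_M$ commute. Let $m(\xi)$
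be the image of $m_y$ under the time one flow of $J\xi_M$, and put
$\Psi(\xi)=-k^{-1}\log|e_j|(m(\xi))$. By (\ref{eq:GS}) and (\ref{eq:fields}),
$\Psi$ is finite, and
$$
\nabla\Psi(\xi)=\Phi(m(\xi))-\Lambda_j/k,\qquad
\partial_\eta^2\Psi(\xi)=2\|\eta_M(m(\xi))\|^2 .
$$
Let $\xi$ minimize $\Psi$ on the closed unit ball, and put $m'=m(\xi)$. Whether or
not $\xi$ is on the boundary,
$\langle\nabla\Psi(\xi),\xi\rangle=-\|\nabla\Psi(\xi)\|$. Taylor's formula at $\xi$
gives
$$
\Psi(0)-\Psi(\xi)=\|\Phi(m')-\Lambda_j/k\|
+2\int_0^1\sigma\,\|\xi_M(m(\sigma\xi))\|^2\,\dd\sigma .
$$
The flow of $J\xi_M$ preserves $\xi_M$, and its differentials are uniformly
bounded for times in $[-1,1]$. So the norms $\|\xi_M(m(\sigma\xi))\|$,
$0\le\sigma\le1$, are comparable to each other, and hence to the length of the
path $m(\sigma\xi)$. The integral is therefore at least $c\dist(m_y,m')^2$.
Finally, $|e_j|^2(m_y)=e^{-2k(\Psi(0)-\Psi(\xi))}|e_j|^2(m')$ and
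$|e_j|^2\le Ck^d$.
\end{proof}

\begin{cor}\label{cor:uniform}
For $\delta\in(0,1/2)$ we have $\cS_\chi(\Lambda,y)=O(\|\Lambda\|^{-\infty})$,
uniformly for $\mathfrak d(m_y,\R_+\Lambda)\ge\|\Lambda\|^{2\delta-1}$.
\end{cor}

\begin{proof}
Only the terms with $\|\Lambda-\Lambda_j\|\le\|\Lambda\|^\delta$ matter, and their
number is polynomially bounded. For them $k_j\asymp\|\Lambda\|$, and
$\Lambda_j/k_j$ is within $C\|\Lambda\|^{\delta-1}$ of $\R_+\Lambda$. Proposition
\ref{prop:eigen} bounds each by $C\|\Lambda\|^d\exp(-c\|\Lambda\|^{2\delta})$.
\end{proof}

\subsection{Concentration near $X_\beta(\bs_0)$}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By a partition of unity, we may assume that (\ref{eq:fixed}) holds on $\supp\chi$
for some $\bs_0$ in the original support. Put $h=\lambda^{\delta/2-1/2}$. By Lemma
\ref{lem:rep}, (\ref{eq:psilower}) and (\ref{eq:fixed}), the kernel is negligible
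unless $\dist(y,X(\bs_0))\le h$. By Corollary \ref{cor:uniform}, it is negligible
unless some $m'$ satisfies $\dist(m_y,m')\le h$ and
$\dist(\Phi(m'),\R_+\beta)\le h^2$.

Suppose that both conditions hold. Let $m''$ be the point of $\pi(X(\bs_0))$
nearest to $m'$, and let $F$ be its component. Then $\dist(m',m'')\le2h$. Since
$\dd\Phi$ vanishes in directions normal to $F$, we get
$\dist(\Phi(m''),\R_+\beta)\le Ch^2$. For large $\lambda$ this forces
$F_\beta\ne\emptyset$, and Lemma \ref{lem:holder} gives $\dist(m'',F_\beta)\le Ch$.
Thus $\dist(y,X_\beta(\bs_0))\le Ch<\lambda^{\delta-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:local} and Corollary \ref{cor:cover}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We omit $x$ from the notation and write $\eta_M=\eta_M(m_x)$,
$v=\bv/\sqrt\lambda$ and $v'=A_gv$. No constant will depend on $(x,\bv,\Lambda)$.
By definition,
\begin{equation}\label{eq:basic}
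\|v\|+\lambda^{-1/2}=\varepsilon\rho,\qquad
\rho\,\|\eta\|\le\|\eta_M\|\quad(\eta\in\fq).
\end{equation}
Since $\varepsilon\ge\lambda^{-1/2}$ and $\cD$ is bounded above, negligible terms
are absorbed by the remainder in (\ref{eq:main}). So is the remainder in
(\ref{eq:rep}), if enough terms are taken there.

\smallskip
\emph{Step 1: localization near $G_x$.} Fix a small $\epsilon_1>0$. If
$\bs\in\supp\chi$ and $\dist(\bs,G_x)\ge\epsilon_1$, then
$$
\dist(y_\bs,y)\ge\rho\,\epsilon_1-2\dist(x,y)\ge c\rho\ge c\lambda^{\kappa-1/2}.
$$
By (\ref{eq:psilower}), these $\bs$ contribute negligibly to (\ref{eq:rep}). The
other $\bs$ can be written uniquely as $g+\xi$, with $g\in G_x$, $\xi\perp\fh$ and
$\|\xi\|<\epsilon_1$. By (T1), one $\epsilon_1$ serves for all $x$, and the relevant
$g$ form a set of uniformly bounded measure.

\smallskip
\emph{Step 2: a change of variables.} Write $\xi=(\eta+u\,\Xi)/\sqrt\lambda$ with
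$\eta\in\fq$ and $u\in\R$, and put $\bb=A_g\bv-\bv$. Replace $u$ by the variable
$w=\lambda\Phi^\xi(m_y)-\omega(\bb,\bv)$. Explicitly,
\begin{equation}\label{eq:u}
u=\frac1\varphi\Big[\frac w{\sqrt\lambda}+\omega(\bb,v)-\Phi^\eta(m_y)\Big],
\qquad\Phi^\eta(m_y)=2\,\omega(\eta_M,v)+B'_v(\eta\otimes v,v),
\end{equation}
where $B'_v$ is bilinear and smooth in $v$. Let $\dd\eta_M$ be Lebesgue measure on
the image of $\fq$ in $T_{m_x}M$. Using (\ref{eq:n}), we obtain the exact formulae
\begin{equation}\label{eq:exact}
\dd\bs=\frac{\dd g\,\dd\eta_M\,\dd w}{\lambda^{1+q/2}\,\varphi\,\cD},\qquad
\langle\Lambda,\xi\rangle=
\frac{w+\omega(\bb,\bv)-2\,\omega(\eta_M,\bn)}{\varphi}.
\end{equation}
By Lemma \ref{lem:phase},
\begin{equation}\label{eq:scaled}
\lambda\psi(y_\bs,y)
=w+H_{\xi,v',v}\big(\bb,\ \eta_M+u\,\Xi_M,\ (\eta+u\,\Xi)\otimes v'\big).
\end{equation}
The unitary map $A_g$ fixes $\eta_M$, so $\eta_M$ is Hermitian orthogonal to $\bb$.
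Therefore
$$
\zeta:=w+H_{0,0,0}(\bb,\eta_M,0)=w+\tfrac i2\big(\|\bb\|^2+\|\eta_M\|^2\big).
$$

Let $\Omega=|w|+\|\bb\|^2+\|\eta_M\|^2$. On the domain of integration,
$|w|\le C(\epsilon_1+\varepsilon)\lambda$. Hence (\ref{eq:basic}) and (\ref{eq:u})
give
$$
u^2\le C(\epsilon_1+\varepsilon)\,\Omega,\qquad
\|(\eta+u\,\Xi)\otimes v'\|^2\le C\varepsilon^2\,\Omega .
$$
It follows that $|\lambda\psi-\zeta|\le C(\epsilon_1+\varepsilon)^{1/2}\Omega$. If
$\epsilon_1$ is small and $\lambda$ is large, then $|\lambda\psi|\ge c\,\Omega$. Up
to a negligible term, we may thus restrict the integral to the region
\begin{equation}\label{eq:region}
V:=1+|w|+\|\bb\|+\|\eta_M\|\le\lambda^{\kappa/4}.
\end{equation}
In this region $\|\xi\|\le C\varepsilon V$, so the condition $\|\xi\|<\epsilon_1$
holds automatically.

\smallskip
\emph{Step 3: Taylor expansion.} Consider the vector
$$
\mathsf z=\Big(\lambda^{-1/2},\ v,\ v',\ \frac w{\sqrt\lambda},\
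\frac\eta{\sqrt\lambda},\ \omega(\bb,v),\ \omega(\eta_M,v),\
\eta\otimes v,\ \eta\otimes v'\Big).
$$
Each entry is $\lambda^{-1/2}$ times a polynomial in $(w,\eta,\bv)$. By
(\ref{eq:basic}), each entry is also an affine function of $(w,\bb,\eta_M)$ with
coefficients $O(\varepsilon)$.

By (\ref{eq:u}), the quantities $u$, $\xi$ and $(\eta+u\,\Xi)\otimes v'$ are smooth
functions of $\mathsf z$ that vanish at $\mathsf z=0$. So
$\chi(\bs)s_j(y_\bs,y)$ is a smooth function of $\mathsf z$. By
(\ref{eq:scaled}), $R=\lambda\psi-\zeta$ is a polynomial of degree at most $2$ in
$(\bb,\eta_M)$, whose coefficients are smooth functions of $\mathsf z$ vanishing at
$0$. The derivatives of all these functions are bounded uniformly in $x$ and $g$.
In particular $R=O(\varepsilon V^3)$, which tends to $0$ on (\ref{eq:region}).

The segment from $\zeta$ to $\zeta+R$ lies in the closed upper half plane, and on
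it all derivatives of $K_j$ are $O(V^{-\infty})$. Expand $K_j(\zeta+R)$ in powers
of $R$, and then expand in $\mathsf z$. We get
\begin{equation}\label{eq:taylor}
\chi\,s_j\,K_j(\lambda\psi)=\sum_{\ell<N}\sum_{n\le\ell}
\lambda^{-\ell/2}P_{j\ell n}(w,\eta,\bv)\,K_j^{(n)}(\zeta)
+O\big(\varepsilon^NV^{-\infty}\big).
\end{equation}
Here $\lambda^{-\ell/2}P_{j\ell n}$ is the part of $\chi s_jR^n/n!$ of degree
$\ell$ in $\mathsf z$. We have $P_{000}=\chi(g)$, and all the $P_{j\ell n}$ vanish
for $g\notin\supp\chi$. They have two further properties.
\begin{itemize}
\item[(a)] $\lambda^{-\ell/2}P_{j\ell n}$ is a polynomial of degree at most $3\ell$
in $(w,\bb,\eta_M)$, with coefficients $O(\varepsilon^\ell)$.
\item[(b)] If $w$ is given degree $2$, then $P_{j\ell n}$ is homogeneous of degree
$\ell+2n$ in $(w,\eta,\bv)$. Indeed, for fixed $x$ and $g$, both $\chi s_j$ and
$R/\lambda$ are smooth functions of
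$(w/\lambda,\eta/\sqrt\lambda,\bv/\sqrt\lambda)$.
\end{itemize}

\emph{Step 4: integration.} Insert (\ref{eq:exact}) and (\ref{eq:taylor}) in
(\ref{eq:rep}). The remainder contributes
$O(\lambda^{d-q/2}\cD^{-1}\varepsilon^N)$. In the other terms we may drop the
restriction (\ref{eq:region}), with an error of the same order. Fourier inversion
gives
$$
\int_\R e^{-itw}\,w^p\,K_j^{(n)}(w+i\varsigma)\,\dd w
=2\pi^{1-d}\,(i\partial_t)^p\big[\gamma(t)(it)^nt^{d-j}e^{-t\varsigma}\big].
$$
We use this with $\varsigma=(\|\bb\|^2+\|\eta_M\|^2)/2$ and at $t=1/\varphi$, near
which $\gamma=1$. It replaces $w^p$ by $e^{-\varsigma/\varphi}$ times a polynomial
of degree at most $p$ in $\varsigma$. Next,
$$
\int e^{[2i\omega(\eta_M,\bn)-\|\eta_M\|^2/2]/\varphi}\,\dd\eta_M
=(2\pi\varphi)^{q/2}\,e^{-2\|\bn\|^2/\varphi}.
$$
A monomial in $\eta_M$ under this integral produces a polynomial in $\bn$ of the
same degree and parity. Finally,
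$-i\omega(\bb,\bv)-\|\bb\|^2/2=\psi_2(A_g\bv,\bv)$.

Collecting the terms with the same value of $\ell+2j$ gives (\ref{eq:main}).
Property (b) gives the degree and parity of $\mathcal R_\ell$. Property (a),
together with $\lambda^{-j}\le\varepsilon^{2j}$, gives (\ref{eq:Rbound}).
\end{proof}

To choose base points, we compare $\rho$ with
$$
\mathfrak r(x)=\min\big\{1,\ \dist\big(x,\{x':G_{x'}\supsetneq G_x\}\big)\big\},
$$
which is positive by (T1).

\begin{lem}\label{lem:rho}
We have $\rho(x)\ge c\,\mathfrak r(x)$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $B\supseteq\supp\chi$ be a closed ball centered at $\mathbf 0$. It suffices to
prove
\begin{equation}\label{eq:displ}
\dist(x_\bs,x)\ge c\,\mathfrak r(x)\dist(\bs,G_x)\qquad(\bs\in B),
\end{equation}
since the other condition in Definition \ref{defn:rho} follows by letting
$\bs\to\mathbf 0$ in $\fq_x$. By compactness and $S^1$-invariance, we may take
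$x=x_0+v$ with $x_0$ fixed and $v$ small.

The nearest point projection onto $T\cdot x_0$ is equivariant and Lipschitz, and
$\phi^X_\bs$ moves all points of this orbit by the same distance. Also,
$\R^r/G_{x_0}\to X$ is an injective immersion and $B$ is compact. Hence
$$
\dist(x_\bs,x)\ge c\dist\big((x_0)_\bs,x_0\big)\ge c\dist(\bs,G_{x_0}).
$$
If $g\in G_{x_0}$ is nearest to $\bs$, it follows that $g\in2B$ and
\begin{equation}\label{eq:displ2}
\|\bs-g\|+\|A_gv-v\|\le C\dist(x_\bs,x).
\end{equation}

Decompose $v=\sum v_i$ orthogonally, according to the characters $\varkappa_i$ of
$G_{x_0}$ on $T_{m_{x_0}}M$. Let $I=\{i:\|v_i\|\ge c_0\,\mathfrak r(x)\}$. If $c_0$
is small, the point $x'=x_0+\sum_{i\in I}v_i$ is at distance less than
$\mathfrak r(x)$ from $x$. By (T1) and (\ref{eq:chart}),
$G_{x'}=\bigcap_{i\in I}\ker\varkappa_i\supseteq G_x$. The definition of
$\mathfrak r$ then forces $G_{x'}=G_x$. So $G_{x_0}/G_x\to(S^1)^I$ is an injective
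immersion, and
$$
\|A_gv-v\|\ge c_0\,\mathfrak r(x)\Big(\sum_{i\in I}|\varkappa_i(g)-1|^2\Big)^{1/2}
\ge c\,\mathfrak r(x)\dist(g,G_x).
$$
The constant is uniform because there are finitely many sets $I$. Together with
(\ref{eq:displ2}), this proves (\ref{eq:displ}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Let $n$ be the number of distinct stabilizers, and put $h=\|\Lambda\|^{1/(4n)}$.
Starting from $x_0=y$, we construct points $x_i$ with strictly increasing
stabilizers. Put $r_i=\dist(y,x_i)+\|\Lambda\|^{-1/2}$. If
$\mathfrak r(x_i)\ge hr_i$, stop. Otherwise, choose $x_{i+1}$ with a larger
stabilizer and within distance $hr_i$ of $x_i$. This is possible because,
inductively, $i<n$ and $r_i\le(2h)^i\|\Lambda\|^{-1/2}$, so that $hr_i<1$ for large
$\Lambda$.

The process stops at some point $x$. After moving $x$ along its fiber we have
$y=x+v$, and Lemma \ref{lem:rho} gives
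$\|v\|+\|\Lambda\|^{-1/2}\le Ch^{-1}\rho(x)$. If
$\langle\Lambda,\Xi_x\rangle\ge\|\Lambda\|/2$, Theorem \ref{thm:local} applies with
$\kappa=1/(5n)$. If not, the angle between $\Lambda$ and $\Phi(m_x)$ exceeds
$\pi/3$. Then $\mathfrak d(m_y,\R_+\Lambda)\ge c$, and Corollary \ref{cor:uniform}
applies.
\end{proof}

\section{Proof of Theorem \ref{thm:trace} and Corollary \ref{cor:torus}}

We first show that, after integration over $M$, the complex phase $\psi$ may be
replaced by the moment map. The normal form (T3) then reduces the trace to
integrals over polyhedral cones.

\subsection{Reduction to a real phase}

The next proposition is an analogue, for an arbitrary weight, of the Kirillov
formula of Berline and Vergne \cite{BV}. Its proof uses the Gaussian linearization
known as the Hubbard--Stratonovich transformation. We write $d_F=\dim_\C F$, and a
hat denotes the Fourier transform in $\tau$.

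\begin{prop}\label{prop:kirillov}
Let $\chi$ be supported in a small enough ball $U$ about $\bs_0$. For each
component $F$ of $\pi(X(\bs_0))$ there are functions
$b_{F,\ell}(m,\tau)\in\cC_0^\infty(F\times\R^r)$ such that, uniformly in the unit
vector $\beta$,
\begin{multline}\label{eq:kirillov}
\mathcal T_{\chi,a}(\lambda\beta)\sim e^{-i\lambda\langle\beta,\bs_0\rangle}
\sum_F\sum_{\ell\ge0}\lambda^{d_F+1-\ell}\\
\cdot\int_0^\infty\!\!\int_F\gamma(t)\,t^{d_F-\ell}\,
\widehat b_{F,\ell}\big(m,\lambda(\beta-t\Phi(m))\big)\,\dd V_F\,\dd t .
\end{multline}
Let $m=m_x\in F$ and $\tau\in\fh_x$, and write the eigenvalues of $A_{\sigma\tau}$
on $T_mF$ as $e^{i\sigma\vartheta_j}$, $\sigma\in\R$. If $N_F$ is the normal space
of $F$, then
\begin{equation}\label{eq:todd}
b_{F,0}(m,\tau)=\frac{\pi^{-d_F}\,a(m)\,\chi(\bs_0+\tau)}
{\det_\C(\mathrm{id}-A_{\bs_0+\tau}|N_F)}\,
\prod_{\vartheta_j\ne0}\frac{-i\vartheta_j}{1-e^{i\vartheta_j}} .
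\end{equation}
\end{prop}

\begin{proof}
Put $\bs=\bs_0+\tau$ and integrate (\ref{eq:rep}) against $a$. By
(\ref{eq:fixed}), only a small tubular neighborhood of each $F$ matters. Use a
partition of unity along $F$, Darboux coordinates $p\in\R^{2d_F}$ on $F$, and a
unitary frame of $N_F$. Write $y=x+\bw$, with $x$ over $p$ and
$\bw\in\C^{d-d_F}$. In view of the definition of $K_j$, we must expand, for large
$k=\lambda t$ and uniformly in $\tau$, integrals
$$
\mathcal J=\iint e^{ikP(\tau,p,\bw)}\,h(\tau,p,\bw)\,\dd p\,\dd\bw,\qquad
P=\psi(y_\bs,y),\quad h\in\cC_0^\infty .
$$

Since $\psi$ is invariant, $P(\tau,p,A_{\bs_0}\bw)=P(\tau,p,\bw)$. As $A_{\bs_0}$
fixes no non-zero vector of $N_F$, the function $P$ has no linear term in $\bw$.
Next, apply Lemma \ref{lem:phase} with $v=0$. The vector $\tau_M(p)\in T_pF$
corresponds to the gradient $\partial\Phi^\tau(p)$ under a linear isomorphism
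depending smoothly on $p$. Therefore
\begin{equation}\label{eq:P}
P=\Phi^\tau(p)+\tfrac i2\,Q''_{\tau,p}\big(\partial\Phi^\tau(p)\big)
+\tfrac i2\,Q'_{\tau,p,\bw}(\bw),
\end{equation}
with smooth families of complex quadratic forms, and $Q''_{0,p}$ is positive
definite. By (\ref{eq:psi}), $Q'_{\tau,p,0}(\bw)=-2\psi_2(A_\bs\bw,\bw)$ whenever
$\bs\in G_x$, and in particular for $\tau=0$. So $Q'$ and $Q''$ have positive
definite real parts for small $\tau$ and $\bw$.

View $Q''$ as a symmetric matrix, and use
$$
e^{-\frac k2Q''(\partial\Phi^\tau)}=\Big(\frac k{2\pi}\Big)^{d_F}(\det Q'')^{-1/2}
\int_{\R^{2d_F}}e^{ik\langle\partial\Phi^\tau,z\rangle-\frac k2(Q'')^{-1}(z)}\,\dd z .
$$
We may cut off to small $z$, with an exponentially small error. By Taylor's
formula,
$$
\Phi^\tau(p)+\langle\partial\Phi^\tau(p),z\rangle
=\Phi^\tau(p+z)-\tfrac12S_{\tau,p,z}(z),
$$
where $S$ is a real quadratic form, equal for $z=0$ to the Hessian of $\Phi^\tau$.
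Take $p'=p+z$ as a variable in place of $p$. The exponent becomes
$$
ik\,\Phi^\tau(p')-\tfrac k2\Big[\big((Q'')^{-1}+iS\big)(z)+Q'(\bw)\Big].
$$
The bracket is a quadratic form in the $2d$ real variables $(z,\bw)$, with smooth
coefficients and uniformly positive real part. Rescale $(z,\bw)$ by $k^{-1/2}$ and
apply Taylor's formula in $k^{-1/2}$. The remainders have uniform Gaussian bounds,
and the odd terms integrate to zero. Hence
$$
\mathcal J\sim\sum_{\ell\ge0}k^{d_F-d-\ell}
\int e^{ik\Phi^\tau(p)}\,h_\ell(\tau,p)\,\dd p,\qquad h_\ell\in\cC_0^\infty,
$$
where, with all forms evaluated at $z=0$ and $\bw=0$,
$$
h_0=h(\tau,p,0)\,\det(\mathrm{id}+iQ''S)^{-1/2}
\int e^{-Q'_{\tau,p,0}(\bw)/2}\,\dd\bw .
$$
Integration in $\tau$ and $t$ gives (\ref{eq:kirillov}).

Now let $\tau\in\fh_x$. Diagonalizing $A_\bs$ shows that the last integral equals
$\pi^{d-d_F}/\det_\C(\mathrm{id}-A_\bs|N_F)$. The point $p$ is critical for
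$\Phi^\tau$, and by (\ref{eq:P}) the Hessian of $P(\tau,\cdot,0)$ there is
$S(\mathrm{id}+iQ''S)$. In unitary eigencoordinates $v_j$ on $T_mF$,
(\ref{eq:fields}) and (\ref{eq:psi}) show that the quadratic parts of $\Phi^\tau$
and $P(\tau,\cdot,0)$ are
$$
\sum\vartheta_j|v_j|^2\qquad\text{and}\qquad-i\sum(e^{i\vartheta_j}-1)|v_j|^2 .
$$
So $\mathrm{id}+iQ''S$ is the identity on $\ker S$, and on the quotient it has the
eigenvalues $(e^{i\vartheta_j}-1)/(i\vartheta_j)$, each twice. The square root to
be taken is the one close to $1$. For the term $j=0$ of (\ref{eq:rep}), the values
$h(\tau,p,0)$ add up over the partition of unity to $\pi^{-d}a(m)\chi(\bs)$. This
proves (\ref{eq:todd}).
\end{proof}

\subsection{Integration near a singular level}\label{sct:witten}

Components with $F_\beta=\emptyset$ contribute negligibly to (\ref{eq:kirillov}).
Fix one with $F_\beta\ne\emptyset$, and use the notation introduced before Theorem
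\ref{thm:trace}.

The set $Z$ is the minimum set of $\Phi^{\xi_0}|_F$, so by (T2) it is a connected
invariant complex submanifold. For $\tau\in\fh$ we have $\Phi^\tau=0$ on $Z$, and
therefore $\tau_X=0$ over $Z$. Put
$$
q=\dim\Gamma-1,\qquad e=d_F-\dim_\C Z,\qquad\nu=e+q+1=d_F+1-n_F .
$$
Let $\varpi_1,\dots,\varpi_e\in\fh$ be the weights of $\tau\mapsto A_\tau$ on the
normal space of $Z$ in $F$. By (T2), $\langle\varpi_j,\xi_0\rangle>0$.

By (\ref{eq:fields}), the map $(t,m)\mapsto t\Phi(m)$ from $\R_+\times Z$ to
$\fh^\perp$ is a submersion exactly where $\fh_x=\fh$. Thus $F_\beta^\circ$ is open
in $F_\beta$, and is a submanifold of codimension $q$ in $Z$.

\begin{lem}\label{lem:model}
Use (T3) at a point with $t_0\Phi(m_0)=\beta$. Then $\cC_0=\cC\cap\ker L$ has
codimension $\nu$ in $\cC$. Near the origin, all points over the relative interior
of $\cC_0$ project into $F_\beta^\circ$. In particular, $F_\beta^\circ$ is dense in
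$F_\beta$.
\end{lem}

\begin{proof}
The linear function $\langle Lu,\xi_0\rangle=t\,\Phi^{\xi_0}$ is non-negative on
$\cC$. Its zero set is a face $\cC_Z\supseteq\cC_0$, which corresponds to
$\R_+\times Z$ and so has codimension $e$. We claim that $L(\cC_Z)=\fh^\perp$.

If not, there is a non-zero $\xi\in\fh^\perp$ such that
$t\Phi^\xi\ge\langle\beta,\xi\rangle$ near $(t_0,m_0)$ in $\R_+\times Z$. Varying
$t$ shows that $\Phi^\xi(m_0)=\langle\beta,\xi\rangle=0$. So $m_0$ is a local
minimum of $\Phi^\xi|_Z$, and (T2) gives $\langle\cdot,\xi\rangle\ge0$ on
$\Gamma=\R_{\ge0}\Phi(Z)$. Since $\beta$ is in the relative interior of $\Gamma$,
this forces $\xi\in\fh$, a contradiction.

By the claim, $\ker L$ meets the relative interior of $\cC_Z$: given $u$ in that
interior, add to it some $u_1\in\cC_Z$ with $Lu_1=-Lu$. Hence $\cC_0$ has
codimension $q+1$ in $\cC_Z$, and its relative interior lies in that of $\cC_Z$.
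Over the latter, $t\Phi$ is a submersion from $\R_+\times Z$ to $\fh^\perp$.
\end{proof}

For circle actions, an expansion of the following kind is in \cite{KR}.

\begin{prop}\label{prop:witten}
For $b\in\cC_0^\infty(\R_+\times F\times\R^r)$,
$$
\int_0^\infty\!\!\int_F\widehat b\big(t,m,\lambda(\beta-t\Phi(m))\big)\,
\dd V_F\,\dd t\sim\lambda^{-\nu}\sum_{\ell\ge0}I_\ell(b)\,\lambda^{-\ell}.
$$
The function $1/\cD$ is integrable on $F_\beta^\circ$ and, with $t=1/\|\Phi(m)\|$,
\begin{equation}\label{eq:I0}
I_0(b)=\int_{F_\beta^\circ}\frac{t^{1-e}}{(2t)^q\,\cD}
\int_{\C^e}\int_{\fh^\perp}\widehat b\Big(t,m,\mu-\sum_j|z_j|^2\varpi_j\Big)\,
\dd\mu\,\dd z\,\dd V(m).
\end{equation}
\end{prop}

\begin{proof}
Only a neighborhood of the level set $t\Phi=\beta$ matters, so we may work in one
chart (T3). Integrate over the arguments of the complex coordinates. The result is
smooth and even in each modulus, and hence is a smooth function of their squares
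\cite{W}. The integral thus takes the form $\int_\cC G(u,-\lambda Lu)\,\dd u$.
Here $G$ is smooth up to the boundary, compactly supported in $u$, and rapidly
decreasing in the second variable together with all its derivatives.

A cone $\cC'\oplus\cC''$ of Lemma \ref{lem:cones} contributes, for suitably
normalized Lebesgue measures,
$$
\lambda^{-\dim\cC''}\int_{\cC'}\int_{\cC''}
G\big(u'+u''/\lambda,\,-Lu''\big)\,\dd u''\,\dd u' .
$$
Since $\|Lu''\|\ge c\|u''\|$, Taylor's formula in $u''/\lambda$ gives a complete
expansion in powers of $1/\lambda$. By Lemma \ref{lem:model}, $\dim\cC''\ge\nu$.
This proves the existence of the expansion.

The coefficient $I_0$ is the sum of the integrals $\iint G(u',-Lu'')$ over the
cones with $\dim\cC'=\dim\cC_0$. For these, almost every $u'$ lies in the relative
interior of $\cC_0$. Choose smooth functions $h_i:F\to[0,1]$ that vanish near the
closed set $F_\beta\setminus F_\beta^\circ$ and increase to $1$ on its complement.
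By Lemma \ref{lem:model} and dominated convergence, $I_0(h_ib)\to I_0(b)$.

Next we compute $I_0(h_ib)$. Near a point of $F_\beta^\circ$, parametrize
$\R_+\times Z$ by a point of $F_\beta^\circ$ and by
$\mu=\beta-t\Phi\in\fh^\perp=\R\beta\oplus\fq_x$. At $\mu=0$ we have
$\partial_t(t\Phi)=\beta/t$, and the gradient of $t\Phi^\eta$ on $Z$ is
$2tJ\eta_M$. Hence, at $\mu=0$,
$$
\dd t\,\dd V_Z=\frac{t}{(2t)^q\,\cD}\,\dd\mu\,\dd V .
$$
Add unitary eigencoordinates $z\in\C^e$ normal to $Z$ in $F$. Then $\beta-t\Phi$
equals $\mu$, plus a quadratic term in $z$ with $\fh$-component
$-t\sum|z_j|^2\varpi_j$, plus $O(\|z\|^3)$. Pairing with $\xi_0$ shows that
$\|\beta-t\Phi\|\ge c\|z\|^2$, and so $\|\beta-t\Phi\|\ge c(\|\mu\|+\|z\|^2)$.
Rescale $\mu$ by $1/\lambda$ and $z$ by $1/\sqrt{\lambda t}$, and apply dominated
convergence. A translation in $\mu$ removes the $\fh^\perp$-component of the
quadratic term. This gives (\ref{eq:I0}) for $h_ib$.

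Finally, take $b$ independent of $(t,m)$ near the level set, with
$\widehat b\ge0$ and $\widehat b(\mathbf 0)>0$. Since $I_0(h_ib)$ converges,
monotone convergence shows that $1/\cD$ is integrable. We may then let
$i\to\infty$ in (\ref{eq:I0}) for any $b$.
\end{proof}

\subsection{The trace formula}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Apply Proposition \ref{prop:witten} to each term of (\ref{eq:kirillov}). Since
$d_F+1-\nu=n_F$, this gives the expansion. The coefficient of $\lambda^{n_F}$
coming from $F$ is $I_0(\gamma\,t^{d_F}b_{F,0})$.

By Fourier inversion,
$$
\int_{\fh^\perp}\widehat b_{F,0}\Big(m,\mu-\sum|z_j|^2\varpi_j\Big)\dd\mu
=(2\pi)^{q+1}\int_\fh b_{F,0}(m,\tau)\,
e^{i\sum|z_j|^2\langle\varpi_j,\tau\rangle}\,\dd\tau .
$$
Multiply by $\exp(-\sigma\sum|z_j|^2\langle\varpi_j,\xi_0\rangle)$, integrate in
$z$, and let $\sigma\downarrow0$. The integral over $\C^e$ of the left side equals
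$$
(2\pi)^{q+1}\lim_{\sigma\downarrow0}\int_\fh b_{F,0}(m,\tau)\prod_{j=1}^e
\frac{\pi}{-i\langle\varpi_j,\tau+i\sigma\xi_0\rangle}\,\dd\tau .
$$
The same computation applies to any test function on $\fh$, so the product
converges as a distribution.

Now insert (\ref{eq:todd}), in which the non-zero $\vartheta_j$ are among the
$\langle\varpi_j,\tau\rangle$. Apart from $\chi$, the right side of
(\ref{eq:todd}) is holomorphic near the support of $\chi(\bs_0+\cdot)$. Replacing
$\tau$ by $\tau+i\sigma\xi_0$ in that factor changes the test function by
$O(\sigma)$ in $\cC_0^\infty(\fh)$, and so does not change the limit. The limit in
(\ref{eq:poincare}) therefore exists, and the last display equals
$(2\pi)^{q+1}\pi^{e-d_F}a(m)\,\mathcal P_F(\chi)$. Since $d_F-e-q=n_F$, formula
(\ref{eq:I0}) becomes
$$
I_0\big(\gamma\,t^{d_F}b_{F,0}\big)=\frac{2\pi}{\pi^{n_F}}\,\mathcal P_F(\chi)
\int_{F_\beta^\circ}\frac{a}{\|\Phi\|^{n_F+1}\,\cD}\,\dd V ,
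$$
as claimed.
\end{proof}

\subsection{Torus actions}\label{sct:torus}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Choose $\chi$ with $\sum_{n\in\mathbb Z^r}\chi(\cdot+2\pi n)=(2\pi)^{-r}$. Then
$\widehat\chi(\mathbf 0)=1$, and $\widehat\chi$ vanishes on the rest of
$\mathbb Z^r$. So the trace in question is $\mathcal T_{\chi,a}(k\varpi)$. Apply
Theorem \ref{thm:trace} with $\beta=\varpi/\|\varpi\|$ and a finite partition of
unity, noting that $n_F\le d$.

A factor $e^{-ik\langle\varpi,\bs_0\rangle}$ occurs only if $\bs_0\in G_x$ for some
$x\in X_\beta$. The group $G_x/2\pi\mathbb Z^r$ is compact. Since
$\fh_x\perp\varpi$, the character $e^{i\langle\varpi,\cdot\rangle}$ is trivial on
its identity component. Hence $e^{i\langle\varpi,\bs_0\rangle}$ is a root of unity.
\end{proof}

\section{Notational Appendix}

\begin{enumerate}
\item $\cS_\chi$, $\mathcal T_{\chi,a}$: the diagonal kernel and the weighted trace
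(\ref{eq:S}).
\item $G_x$, $\fh_x$, $A_g$: the stabilizer, its Lie algebra and its action on
$T_{m_x}M$.
\item $\Xi_x$, $\fq_x$, $\cD(x)$: the direction of $\Phi(m_x)$, the orthogonal
complement of $\fh_x\oplus\R\,\Xi_x$, and the Jacobian of $\eta\mapsto\eta_M(m_x)$
on $\fq_x$.
\item $\rho(x)$: the scale of validity of the expansion at $x$ (Definition
\ref{defn:rho}).
\item $\varphi$, $\varepsilon$, $\bn$: see (\ref{eq:data}) and (\ref{eq:n}).
\item $F$, $\Gamma$, $Z$, $F_\beta^\circ$: a fixed component, the face of its
moment cone determined by $\beta$, the inverse image of that face, and the regular
part of $F\cap M_\beta$.
\item $n_F$, $\mathcal P_F(\chi)$: the order and the Poincar\'e factor of $F$
(\ref{eq:poincare}).
\end{enumerate}

\end{document}
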